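\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thma}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Abundance of expanding Double Standard Maps]
{A short proof of the abundance of expanding Double Standard Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Double Standard Maps $f_{a,b}(x)=2x+a+\frac b\pi\sin2\pi x\pmod 1$
have a critical point when $b=1$. Benedicks, Misiurewicz and Rodrigues
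proved that if this point is strictly preperiodic for $f_{a_0,1}$, then
for $b<1$ close to $1$ most parameters $a$ near $a_0$ give expanding
maps. We give a short, self-contained proof, in which a sum over
itineraries replaces the inductive partitions of the parameter space and
the distortion estimates on them. The same argument gives the
Collet--Eckmann condition for $b=1$. It shows that the exceptional
parameters within $\eps$ of $a_0$ have measure at most
$\eps^{1+\gamma}$, uniformly for $1-\eps\le b\le1$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A circle map with a critical point cannot be uniformly expanding, but it
can be a limit of expanding maps. It is then natural to ask how many of
its perturbations expand. A model for this question is the family of
\emph{double standard maps}
\[
f_{a,b}(x)=2x+a+\frac b\pi\sin2\pi x\pmod1,\qquad 0\le b\le1,
\]
of Misiurewicz and Rodrigues~\cite{MR07}. The derivative is smallest at
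$c=1/2$, where it equals $2-2b$. For $b=1$ this is a cubic critical
point.

The parameters with an attracting cycle form tongues, whose geometry is
studied in~\cite{MR07,D10,BBCE,BBM}. We are concerned with the opposite
behavior. For $b<1$, let $E_b$ consist of those $a$ for which $f_{a,b}$
is \emph{expanding}: for some $C,\kappa>0$ one has
$(f_{a,b}^n)'(x)\ge C^{-1}e^{\kappa n}$ for all $x$ and all $n\ge0$. Let
$E_1$ consist of those $a$ for which the \emph{Collet--Eckmann condition}
\begin{equation}\label{eq:CE}
(f_{a,b}^n)'(f_{a,b}(c))\ge C^{-1}e^{\kappa n},\qquad n\ge0,
\end{equation}
holds with $b=1$ and some $C,\kappa>0$.

We call $a_0$ an \emph{MT parameter} if the orbit of $c$ under
$f_{a_0,1}$ lands on a repelling cycle. Equivalently, $c$ is strictly
preperiodic (Remark~\ref{rem:MT}). Write
$\omega(\eps)=(a_0-\eps,a_0+\eps)$, and $|\cdot|$ for Lebesgue measure.

\begin{thma}
For every MT parameter $a_0$ there are $\eps_0,\gamma,\kappa,C>0$ with
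the following property. If $0<\eps<\eps_0$ and $1-\eps\le b\le1$, then
all $a\in\omega(\eps)$ outside a set of measure at most
$\eps^{1+\gamma}$ belong to $E_b$ and satisfy~\eqref{eq:CE}. In
particular, with $b_0(\eps)=1-\eps$,
\begin{equation}\label{eq:density}
\lim_{\eps\to0}
\frac{\inf\{|E_b\cap\omega(\eps)|:b\in(b_0(\eps),1]\}}{|\omega(\eps)|}=1.
\end{equation}
\end{thma}

The existence of some function $b_0$ satisfying~\eqref{eq:density} is the
main theorem of Benedicks, Misiurewicz and
Rodrigues~\cite[Theorem~A]{BMR}. Our purpose is to prove it more simply.
The explicit $b_0$ and the power bound are by-products. The case $b=1$,
which is only outlined in~\cite{BMR}, is a version of the theorems of
Jakobson~\cite{Ja81} and of Benedicks and Carleson~\cite{BC1,BC2}. For
interval maps, other proofs and extensions of those theorems can be found
in~\cite{Ts1,Ts2,TTY,Lu,GS,Yo}.

Sections~\ref{sec:notation} and~\ref{sec:trans} contain the notation and
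two consequences of monotonicity in $a$. In Section~\ref{sec:outside} we
compare orbits of $f_{a,b}$ with orbits of $f_{a_0,1}$.
Section~\ref{sec:bound} treats a single passage near $c$. The exceptional
set is estimated in Section~\ref{sec:partI}, and the expansion of the
remaining maps is proved in Section~\ref{sec:partII}.

The simplification lies in the treatment of the parameter. The proof
in~\cite{BMR} builds nested partitions of the parameter interval. It
needs a startup construction, an induction with six hypotheses, a
distinction between essential and inessential returns, a global
distortion lemma, and a stopping time depending on $b$. None of these
occurs here. Since the lift of $a\mapsto f^n_{a,b}(c)$ is increasing, a
\emph{pointwise lower bound} for its derivative is enough to bound the
measure of the parameters with a given itinerary. We obtain such a bound
in terms of the single map $f_{a_0,1}$. The bounds can then be added,
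because different inverse branches of that map have disjoint images.
Derivatives at two different parameters near $a_0$ never have to be
compared with each other, and the cases $b<1$ and $b=1$ are separated
only in the last section.

Several ingredients are borrowed. Bound and free periods, and the
exclusion of parameters by large deviations, are due to Benedicks and
Carleson~\cite{BC1,BC2}. Selecting parameters by the total depth of the
returns follows Tsujii~\cite{Ts1,Ts2}, Luzzatto~\cite{Lu}, and Gao and
Shen~\cite{GS}. Reading a close return as a repetition of the initial
itinerary is familiar from~\cite{Sm,Yo}. The metric of
Lemma~\ref{le:metric} is a real variant of the expanding metric of a
postcritically finite map~\cite{DH}. The derivative inequality in
Lemma~\ref{le:trans} and the plan of Section~\ref{sec:partII} come
from~\cite{BMR}. We prove everything that we use, apart from the basic
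rules for the Schwarzian derivative recalled in
Section~\ref{sec:outside}.

\section{Notation}\label{sec:notation}

Fix an MT parameter $a_0$. The letter $C$ stands for positive constants
that depend only on $a_0$ and may change from line to line. We always
assume that $\eps$ is small enough, in terms of $a_0$ only, that
$b\in[1-\eps,1]$ is fixed, and that $a\in\omega(\eps)$.

We move $c$ to the origin and work on the real line, with the lifts
\[
F(x)=F_{a,b}(x)=2x+a+\frac12-\frac b\pi\sin2\pi x,\qquad G=F_{a_0,1}.
\]
These are increasing homeomorphisms of $\R$. They satisfy
$F^n(x+k)=F^n(x)+2^nk$ for $k\in\Z$, as well as $|F-G|\le2\eps$ and
$|F'-G'|\le2\eps$. Put $\|x\|=\dist(x,\Z)$. The formula
$F'(x)=2(1-b)+4b\sin^2\pi x$ gives
\begin{equation}\label{eq:der}
\|x\|^2\le F'(x)\le4,\qquad
|(\log F')'(x)|\le2\pi|\cot\pi x|\le\frac2{\|x\|}.
\end{equation}
Since $F'$ is even and increases on $[0,1/2]$,
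\begin{equation}\label{eq:convex}
|F(x)-F(0)|\le|x|F'(x)\qquad\text{for }|x|\le1/2.
\end{equation}

The set $P=\{G^j(0):j\ge1\}+\Z$ is finite modulo $1$, satisfies
$G(P)\subset P$, and contains no integer. Let
$\Delta=\dist(0,P)\in(0,1/2]$. Put
\[
N_0=\Bigl\lceil\frac12\log\frac1\eps\Bigr\rceil,\qquad
\delta=\frac1{N_0},\qquad I^*=\{x:\|x\|<\delta\}.
\]
Thus $\delta\to0$ as $\eps\to0$, but more slowly than any power of
$\eps$. We measure the cost of a visit to $I^*$ by
\[
\psi(x)=\max\{0,\log(\delta/\|x\|)\}\in[0,\infty].
\]
For $n\ge1$ let
\[
\xi_n=\xi_n(a)=F^n(0),\qquad D_n=\prod_{0<j<n}F'(\xi_j),\qquad
S_n=\sum_{0<j<n}\psi(\xi_j).
\]
For $j\le N_0$ we have $|\xi_j-G^j(0)|\le4^j\eps\le4\eps^{1-\log2}$.
Hence
\begin{equation}\label{eq:start}
\|\xi_j\|\ge\Delta/2>\delta\qquad\text{for }1\le j\le N_0.
\end{equation}

\section{Transversality}\label{sec:trans}

The next lemma is all that we need about the dependence on $a$.

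\begin{lemma}\label{le:trans}
Let $n\ge1$.
\begin{itemize}
\item[(i)] For every interval $J$ and every $D>0$,
\[
|\{a:\xi_n(a)\in J,\ D_n(a)\ge D\}|\le|J|/D.
\]
\item[(ii)] If $|\xi_n(a')-\xi_n(a)|<1$, then $|\xi_p(a')-\xi_p(a)|<1$
for $1\le p\le n$.
\end{itemize}
\end{lemma}

\begin{proof}
From $\partial_a\xi_1=1$ and
$\partial_a\xi_{j+1}=1+F'(\xi_j)\partial_a\xi_j$ we get
$\partial_a\xi_n\ge\max\{1,D_n\}$. So $\xi_n$ is increasing, and (i)
follows by a change of variable. If $a<a'$ and
$\xi_j(a')\ge\xi_j(a)+1$, then
$\xi_{j+1}(a')\ge F_{a,b}(\xi_j(a)+1)=\xi_{j+1}(a)+2$. This gives~(ii).
\end{proof}

\section{The outside expansion}\label{sec:outside}

Recall that a smooth map $g$ with $g'>0$ has Schwarzian derivative of
sign opposite to that of $((g')^{-1/2})''$. Negative Schwarzian
derivative is preserved by composition and becomes positive on passing to
the inverse; see~\cite{dMvS}. Since $G'(x)=4\sin^2\pi x$, the map $G$ has
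negative Schwarzian derivative off $\Z$.

For a bounded interval $J=(u,v)$ put $h_J(x)=\frac1{x-u}+\frac1{v-x}$. If
$g:J\to g(J)$ is an increasing diffeomorphism of bounded intervals with
negative Schwarzian derivative, then
\begin{equation}\label{eq:schwarz}
h_{g(J)}(g(x))\,g'(x)>h_J(x).
\end{equation}
To see this classical fact, note that M\"obius maps give equality. So we
may assume that $g$ fixes $u$, $x$ and $v$. Then $g'=1$ at some point on
each side of $x$, and strict convexity of $(g')^{-1/2}$ gives $g'(x)>1$.

\begin{remark}\label{rem:MT}
If $c$ is only assumed to be strictly preperiodic, its cycle is still
repelling. Indeed, let $y\in P$ be fixed by $g=G^\ell-k$, where $k\in\Z$,
and let $u<y<v$ be its neighbors in $P$. As $g(P)\subset P$, the interval
$J=g^{-1}(u,v)$ lies in $(u,v)$. It contains no critical point of $g$,
since all critical values are in $P$ and $g'(y)>0$.
Now~\eqref{eq:schwarz} gives $g'(y)>1$.
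\end{remark}

We first find a metric that $G$ expands everywhere.

\begin{lemma}\label{le:metric}
There are $s\in(0,1)$, $\kappa>0$ and a continuous function $\rho$ on
$\R\setminus P$ such that $C^{-1}\le\rho(x)\dist(x,P)^s\le C$ and
\[
\rho(G(x))\,G'(x)\ge e^{2\kappa}\rho(x)\qquad\text{whenever }G(x)\notin P.
\]
\end{lemma}

\begin{proof}
Let $h=h_J$ on each component $J$ of $\R\setminus P$. Let $\ell$ and
$\Lambda>1$ be the period and the multiplier of the cycle on which $c$
lands. Choose a positive continuous $1$-periodic function $\phi$ with
\[
\phi(G^j(0))=\Lambda^{j/\ell}/(G^{j-1})'(G(0)),\qquad j\ge1.
\]
These values are consistent along the cycle. Put
\[
Q=\frac{(h\circ G)\,G'}h,\qquad R=\frac{(\phi\circ G)\,G'}\phi.
\]
Then $R=\Lambda^{1/\ell}>1$ on $P$. Moreover, $R$ is continuous and
$R(x)\ge C^{-1}\|x\|^2$.

Since $P\cup\Z\subset G^{-1}(P)$, each component of
$\R\setminus G^{-1}(P)$ lies in a component of $\R\setminus P$ and is
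mapped diffeomorphically onto such a component. So $Q>1$ off $G^{-1}(P)$,
by~\eqref{eq:schwarz}. As $x\to y\in G^{-1}(P)$, the product
$h(G(x))G'(x)|x-y|$ tends to $3$ if $y\in\Z$, and to $1$ otherwise. Hence
$Q(x)\to1$ if $y\in P$, while $Q(x)$ is comparable to $|x-y|^{-1}$ if
$y\notin P$.

For $N\ge3$, therefore, $Q^NR$ extends to a continuous function
$\R/\Z\to(0,\infty]$, which exceeds $1$ on $G^{-1}(P)$. The open sets
$\{Q^NR>1\}$ increase with $N$ and cover the circle. By compactness,
$\min Q^NR>1$ for some $N$. Take $s=N/(N+1)$ and $\rho=h^s\phi^{1-s}$, so
that $(\rho\circ G)G'/\rho=(Q^NR)^{1/(N+1)}$.
\end{proof}

The remaining constants can now be fixed:
\[
K=\lceil3/\kappa\rceil,\qquad\eta=\frac1{8K},\qquad\sigma=\frac\eta{16}.
\]
They depend only on $a_0$, and $\sigma+2\eta\le\kappa$.

The usual shadowing argument, carried out in the metric $\rho$, compares
the derivatives of $F$ and $G$.

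\begin{lemma}\label{le:shadow}
Suppose that $n\ge0$ and $|G^n(z)-F^n(x)|\le\eps$. Then $|z-x|\le1$ and
\begin{equation}\label{eq:shadow}
(F^n)'(x)\ge(G^n)'(z)
\exp\Bigl(-\sigma n-2\sum_{j=0}^{n-1}\psi(F^j(x))\Bigr).
\end{equation}
If $x=\xi_1$, then also $|z-G(0)|\le C\eps$.
\end{lemma}

\begin{proof}
The map $G$ expands the distance $d(u,v)=|\int_u^v\rho|$ by at least
$e^{2\kappa}$. We have $|u-v|\le Cd(u,v)$ always, and
$d(u,v)\le C\eps^{1-s}$ if $|u-v|\le2\eps$. Write $x_j=F^j(x)$,
$z_j=G^j(z)$ and $d_j=d(x_j,z_j)$. Then $d_n\le C\eps^{1-s}$ and
\[
e^{2\kappa}d_j\le d(G(x_j),z_{j+1})\le d_{j+1}+C\eps^{1-s}.
\]
Summing a geometric series, we get $d_j\le C\eps^{1-s}$ for
$0\le j\le n$. In particular $|z-x|\le1$, and
\[
G'(z_j)\le F'(x_j)+C\eps^{1-s}\le F'(x_j)+\sigma\delta^2.
\]
If $x_j\notin\Z$, then $F'(x_j)e^{2\psi(x_j)}\ge\delta^2$
by~\eqref{eq:der}, so $G'(z_j)\le e^{\sigma+2\psi(x_j)}F'(x_j)$.
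Multiplying gives~\eqref{eq:shadow}. If $x_j\in\Z$ for some $j<n$, the
right side of~\eqref{eq:shadow} is zero.

Finally, $\rho(y)\ge C^{-1}|y-G(0)|^{-s}$, because $G(0)\in P$. For
$x=\xi_1$ this yields
\[
|z-G(0)|^{1-s}\le Cd(z,G(0))\le C\bigl(d_0+d(\xi_1,G(0))\bigr)
\le C\eps^{1-s}.\qedhere
\]
\end{proof}

\begin{corollary}\label{co:exp}
The following estimates hold.
\begin{itemize}
\item[(i)] If $x,\dots,F^{n-1}(x)\notin I^*$, then
$(F^n)'(x)\ge C^{-1}\eps^se^{\kappa n}$. If in addition $F^n(x)\in I^*$,
then $(F^n)'(x)\ge C^{-1}$.
\item[(ii)] If $S_n\le\eta n$, then $D_n\ge C^{-1}e^{\kappa n}$, and
$\|\xi_j\|\ge C^{-1}e^{-2\eta n}$ for $0<j<n$.
\end{itemize}
\end{corollary}

\begin{proof}
Given $x$ and $n$, choose $y$ with $|y-F^n(x)|\le\eps$ and
$\dist(y,P)\ge\eps$. Apply~\eqref{eq:shadow} to $z=G^{-n}(y)$. By
Lemma~\ref{le:metric},
\[
(G^n)'(z)\ge e^{2\kappa n}\rho(z)/\rho(y).
\]
Here $\rho(z)\ge C^{-1}$ and $\rho(y)\le C\eps^{-s}$. If $F^n(x)\in I^*$,
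then $\rho(y)\le C$. This proves~(i).

If $x=\xi_1$, then $\rho(z)\ge C^{-1}\eps^{-s}$ by the last assertion of
Lemma~\ref{le:shadow}. Using $n-1$ iterates, we obtain
$D_n\ge C^{-1}e^{(2\kappa-\sigma)n-2S_n}$, and the first part of (ii)
follows. The second part follows from~\eqref{eq:start} if $n\le N_0$.
Otherwise $\delta\ge e^{-\eta N_0}\ge e^{-\eta n}$, so
$\|\xi_j\|\ge\delta e^{-S_n}\ge e^{-2\eta n}$.
\end{proof}

For integers $q\ge0$ and $k$, define the \emph{weight}
$w_q(k)=(G^{-q})'(k)$. It does not depend on $a$ or $b$.

\begin{lemma}\label{le:weight}
The weights have the following properties.
\begin{itemize}
\item[(i)] If $x,\dots,F^{q-1}(x)\notin I^*$ and $|F^q(x)-k|<\delta$,
then
\[
1/(F^q)'(x)\le4w_q(k)e^{\sigma q}.
\]
\item[(ii)] If an interval $J$ meets $P$, then $\sum w_q(k)\le C|J|$,
where the sum is over all integers $k$ with $\dist(k,G^q(J))<\delta$.
\end{itemize}
\end{lemma}

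\begin{proof}
The critical values of $G^q$ lie in $P$. So $((G^{-q})')^{-1/2}$ is
positive and concave on $(k-\Delta,k+\Delta)$. On
$U_k=[k-\Delta/2,k+\Delta/2]$ it therefore lies between $1/2$ and $3/2$
times its value at $k$. That is,
\[
\tfrac49w_q(k)\le(G^{-q})'\le4w_q(k)\qquad\text{on }U_k.
\]
The upper bound and~\eqref{eq:shadow}, with $z=G^{-q}(F^q(x))$, give~(i).

In (ii), the interval $G^q(J)$ meets $P$ and comes within
$\delta\le\Delta/4$ of $k$. Hence $|G^q(J)\cap U_k|\ge\Delta/4$. Since
the $U_k$ are disjoint,
\[
|J|=\int_{G^q(J)}(G^{-q})'\ge\frac\Delta9\sum w_q(k).\qedhere
\]
\end{proof}

\section{The bound period}\label{sec:bound}

The \emph{depth} of $x\in I^*\setminus\Z$ is the integer $r$ with
$e^{-r-1}<\|x\|\le e^{-r}$. It exceeds $\log(1/\delta)-1$, so all depths
are large when $\eps$ is small.

\begin{lemma}\label{le:bound}
Let $x\in I^*\setminus\Z$ have depth $r$ and nearest integer $k$. If
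$S_{Kr}\le\eta Kr$, then there is an integer $p\in[1,Kr]$ such that
\begin{itemize}
\item[(i)] $(F^p)'(x)\ge e^{r/2}$,
\item[(ii)] $|F^p(x)-2^pk-\xi_p|\le1$,
\item[(iii)] $\sum_{j=0}^{p-1}\psi(F^j(x))\le2r$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $k=0$. By~\eqref{eq:der} and
Corollary~\ref{co:exp}(ii),
\[
F'(x)D_{Kr}\ge C^{-1}e^{r}\ge2e^{r/2},\qquad
\|\xi_j\|\ge C^{-1}e^{-r/4}\quad(0<j<Kr).
\]
Let $p$ be the least positive integer with $F'(x)D_p\ge2e^{r/2}$. Then
$p\le Kr$. Since $F'\le4$, we have $F'(x)D_j\le8e^{r/2}$ for
$1\le j\le p$.

Let $J_j$ be the closed interval with endpoints $\xi_j$ and $F^j(x)$. We
show by induction that $|J_j|\le16e^{-r/2}$ for $1\le j\le p$. Suppose
that this bound holds for all $J_i$ with $0<i<j$. Then
$\|y\|\ge\|\xi_i\|/2$ for $y\in J_i$, and so
\begin{equation}\label{eq:dist}
\sum_{0<i<j}\int_{J_i}\frac{2\,dy}{\|y\|}\le CKre^{-r/4}\le\log2.
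\end{equation}
By~\eqref{eq:der}, it follows that $D_j/2\le(F^{j-1})'\le2D_j$ on $J_1$.
Now~\eqref{eq:convex} gives
\[
|J_j|\le2D_j|J_1|\le2D_jF'(x)e^{-r}\le16e^{-r/2},
\]
which completes the induction.

For $j=p$ we obtain (ii), and also
$(F^p)'(x)\ge F'(x)D_p/2\ge e^{r/2}$. The variation of $\psi$ on $J_i$ is
at most $\int_{J_i}dy/\|y\|$. So by~\eqref{eq:dist} the sum in (iii) is
at most $\psi(x)+S_p+1\le(r+1)+r/8+1\le2r$.
\end{proof}

\section{Part I of the proof of Theorem A: the excluded parameters}
\label{sec:partI}

\begin{definition}
A parameter $a\in\omega(\eps)$ is \emph{good} if $S_n\le\eta n$ for all
$n\ge1$. Otherwise it is \emph{bad}.
\end{definition}

\begin{proposition}\label{pr:measure}
The set of bad parameters has measure at most $\eps^{1+\sigma/2}$.
\end{proposition}

\begin{proof}
Each $\xi_j$ is strictly increasing in $a$. So only countably many
parameters have $\xi_j\in\Z$ for some $j\ge1$, and we ignore them.

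\medskip
\emph{Step 1. The itinerary of a bad parameter.}
Let $a$ be bad, and let $n\ge1$ be minimal with $S_{n+1}>\eta(n+1)$. Then
$\xi_n\in I^*$, and $S_j\le\eta j$ for $j\le n$. We cover the times
$1,\dots,n$ by alternating free periods $[u_i,t_i)$ and bound periods
$[t_i,u_{i+1})$, starting from $u_1=1$.

Given $u_i\le n$, let $t_i$ be the first time in $[u_i,n]$ with
$\xi_{t_i}\in I^*$. Put $q_i=t_i-u_i$, and let $r_i$ and $k_i$ be the
depth of $\xi_{t_i}$ and the integer nearest to it. By~\eqref{eq:start}
we have $t_i>N_0$; in particular $q_1\ge N_0$. If $t_i=n$, put $p_i=1$.
If $t_i<n$, then Corollary~\ref{co:exp}(ii) at time $t_i+1$ gives
$r_i\le2\eta t_i+C$, so that
\[
Kr_i\le t_i/4+C\le t_i.
\]
Hence Lemma~\ref{le:bound} applies to $\xi_{t_i}$, and we let $p_i$ be
the integer that it provides. In both cases
$1\le p_i\le\min\{Kr_i,t_i\}$. Put $u_{i+1}=t_i+p_i$, and stop at the
first index $m$ with $u_{m+1}>n$.

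The \emph{itinerary} of $a$ is the sequence
$\tau=(q_i,k_i,r_i,p_i)_{i=1}^m$. It determines the times $u_i$ and
$t_i$. The free periods contribute nothing to $S_{n+1}$. The $i$-th bound
period contributes at most $2r_i$, by Lemma~\ref{le:bound}(iii), or
trivially if $t_i=n$. Therefore
$\eta\sum q_i\le\eta n<S_{n+1}\le2\sum r_i$, that is,
\begin{equation}\label{eq:deep}
2\sigma\sum_{i=1}^mq_i\le\frac14\sum_{i=1}^mr_i.
\end{equation}

\medskip
\emph{Step 2. The parameters with one itinerary.}
Let $\tau$ be an itinerary that occurs. Apply Lemma~\ref{le:weight}(i) to
its $m$ free periods and Lemma~\ref{le:bound}(i) to its first $m-1$ bound
periods. Every parameter with itinerary $\tau$ then satisfies
\[
|\xi_{t_m}-k_m|\le e^{-r_m},\qquad
\frac1{D_{t_m}}\le\prod_{i=1}^m4w_{q_i}(k_i)e^{\sigma q_i}
\prod_{i=1}^{m-1}e^{-r_i/2}.
\]
By Lemma~\ref{le:trans}(i) and~\eqref{eq:deep}, these parameters lie in a
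set of measure at most
\begin{equation}\label{eq:one}
2\prod_{i=1}^m4w_{q_i}(k_i)e^{\sigma q_i-r_i/2}
\le2\prod_{i=1}^m4w_{q_i}(k_i)e^{-\sigma q_i-r_i/4}.
\end{equation}

\medskip
\emph{Step 3. The sum over itineraries.}
Consider all bad parameters whose itineraries have prescribed first $i-1$
quadruples and a prescribed value of $q_i$. We claim that the values of
$k_i$ occurring among them satisfy
\begin{equation}\label{eq:sumk}
\sum_{k_i}w_{q_i}(k_i)\le
\begin{cases}C\eps&\text{if }i=1,\\ C&\text{if }i>1.\end{cases}
\end{equation}
By Lemma~\ref{le:weight}(ii), it suffices to place all the points
$z(a)=G^{-q_i}(\xi_{t_i}(a))$ in one interval that meets $P$ and has
length at most $C\eps$ or $C$, respectively. For $i=1$,
Lemma~\ref{le:shadow} gives $|z(a)-G(0)|\le C\eps$, as required.

For $i>1$, write $t,k,p$ for $t_{i-1},k_{i-1},p_{i-1}$. All the
parameters in question satisfy $|\xi_t(a)-k|<\delta$. Since $p\le t$,
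Lemma~\ref{le:trans}(ii) places their points $\xi_p(a)$ in one interval
of length $1$. By Lemmas~\ref{le:shadow} and~\ref{le:bound}(ii),
\[
|z(a)-\xi_{t+p}(a)|\le1,\qquad|\xi_{t+p}(a)-2^pk-\xi_p(a)|\le1.
\]
So the points $z(a)$ lie in one interval of length $5$. It meets $P$,
because $P$ is $1$-periodic. This proves~\eqref{eq:sumk}.

Now keep the first $i-1$ quadruples fixed, and sum the $i$-th factor on
the right of~\eqref{eq:one} over all possible $i$-th quadruples. There
are at most $Kr_i$ choices of $p_i$. The sum over $k_i$ is bounded
by~\eqref{eq:sumk}, and the sum over $q_i$ is geometric. The result is at
most $\theta$ for $i>1$, and at most $\theta\eps e^{-\sigma N_0}$ for
$i=1$, where
\[
\theta=C\sum_{r>\log(1/\delta)-1}re^{-r/4}.
\]
For small $\eps$ we have $\theta\le1/3$. Summing~\eqref{eq:one} from the
last quadruple to the first, and then over $m$, we bound the measure of
the bad parameters by
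\[
2\eps e^{-\sigma N_0}\sum_{m\ge1}\theta^m
\le\eps e^{-\sigma N_0}\le\eps^{1+\sigma/2}.\qedhere
\]
\end{proof}

\section{Part II of the proof of Theorem A: the uniform expansion}
\label{sec:partII}

\begin{proposition}\label{pr:expanding}
If $a$ is good and $b<1$, then $f_{a,b}$ is expanding.
\end{proposition}

\begin{proof}
We first show that for every $x$ there is $n\ge1$ with $(F^n)'(x)>2$. If
the orbit of $x$ avoids $I^*$, this follows from
Corollary~\ref{co:exp}(i). Otherwise let $y=F^q(x)$, $q\ge0$, be its
first point in $I^*$. The same corollary gives $(F^q)'(x)\ge C^{-1}$. If
$y\notin\Z$ and $r$ is its depth, then Lemma~\ref{le:bound} gives
$(F^{q+p})'(x)\ge C^{-1}e^{r/2}>2$. If $y\in\Z$, then
$(F^j)'(y)=(2-2b)D_j\to\infty$ by Corollary~\ref{co:exp}(ii).

By continuity and compactness of the circle, $n$ can always be chosen at
most $M$, for some $M=M(a,b)$. Cut an arbitrary orbit segment into such
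pieces and a remainder shorter than $M$. Since $F'\ge2-2b$ and
$0<2-2b\le1$, we get
\[
(F^n)'(x)\ge(2-2b)^M\,2^{n/M-1}\qquad\text{for all $x$ and all $n\ge0$}.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem A]
We have $(f_{a,b}^n)'(f_{a,b}(c))=D_{n+1}$. So by
Corollary~\ref{co:exp}(ii), every good parameter satisfies~\eqref{eq:CE},
with constants depending only on $a_0$. It belongs to $E_b$ by definition
if $b=1$, and by Proposition~\ref{pr:expanding} if $b<1$.
Proposition~\ref{pr:measure} now gives the first assertion, with
$\gamma=\sigma/2$. The ratio in~\eqref{eq:density} therefore lies between
$1-\eps^\gamma/2$ and $1$.
\end{proof}

\end{document}
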